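\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.8cm,right=2.8cm,top=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PR}{\mathrm{P}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{fait}[prop]{Fact}
\newtheorem{obs}[prop]{Observation}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\numberwithin{equation}{section}

\title{A short proof of topological mixing on convex projective manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Blayac proved that the geodesic flow of an irreducible convex projective manifold is topologically mixing on the biproximal unit tangent bundle, and that no larger closed invariant set is topologically transitive. We give a short, self-contained proof of both statements, by linear algebra in the cone over the universal cover.
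\end{abstract}

\section{Introduction}

Let $V$ be a finite-dimensional real vector space, and let $\Omega\subset\PR(V)$ be a \emph{properly convex} open set, that is, a bounded convex open subset of an affine chart. Let $\Gamma$ be a discrete subgroup of the group $\Aut(\Omega)\subset\PGL(V)$ of projective symmetries of $\Omega$. The quotient $M=\Omega/\Gamma$ is a \emph{convex projective manifold} (an orbifold if $\Gamma$ has torsion). Moving along projective lines at unit speed for the Hilbert metric gives the \emph{geodesic flow} $(\phi_t)_{t\in\R}$ on $T^1M=T^1\Omega/\Gamma$.

A flow $(\phi_t)_t$ is \emph{topologically transitive} if any two non-empty open sets $U,U'$ satisfy $\phi_tU\cap U'\neq\emptyset$ for some $t>0$. It is \emph{topologically mixing} if they do so for all sufficiently large $t$. For strictly convex $\Omega$, mixing results were obtained by Benoist \cite{CD1} for compact quotients, and by Crampon--Marquis \cite{CM} for non-compact quotients with $\partial\Omega$ of class $\mathcal C^1$. Bray \cite{Bray} treated irreducible compact $3$-manifolds without strict convexity. Blayac \cite{Bl} then removed the restrictions on dimension and compactness, and it is his theorem that we reprove.

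\subsection{Main result}

An endomorphism of $V$ is \emph{proximal} if it has a non-zero eigenvalue of algebraic multiplicity one whose modulus exceeds that of all other complex eigenvalues. The corresponding eigenline is its \emph{attracting fixed point}. The attracting fixed points of the proximal elements of $\Gamma$ form a $\Gamma$-invariant subset of $\PR(V)$, whose closure $\Lambda_\Gamma$ is the \emph{proximal limit set}. The group $\Gamma$ is \emph{strongly irreducible} if no non-empty finite union of proper projective subspaces is $\Gamma$-invariant.

\begin{defi}[\cite{Bl}]
The \emph{biproximal unit tangent bundle} $T^1M_{bip}$ is the image in $T^1M$ of the set of vectors of $T^1\Omega$ whose straight geodesic has both endpoints in $\Lambda_\Gamma$.
\end{defi}

\begin{thm}[Blayac {\cite[Th.\,1.2]{Bl}}]\label{main}
Consider a properly convex open set $\Omega\subset\PR(V)$ and a strongly irreducible discrete subgroup $\Gamma\subset\Aut(\Omega)$, such that $M=\Omega/\Gamma$ satisfies $T^1M_{bip}\neq\emptyset$. Then
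\begin{enumerate}
\item the restriction of $(\phi_t)_t$ to $T^1M_{bip}$ is topologically mixing;
\item any closed invariant set $A$ with $T^1M_{bip}\subset A\subset T^1M$, on which $(\phi_t)_t$ is topologically transitive, is equal to $T^1M_{bip}$.
\end{enumerate}
\end{thm}

\subsection{Comparison with earlier proofs}

The proof in \cite{Bl} joins two closed geodesics by an orbit which is asymptotic to both. Its algebraic part shows that the lengths of the closed geodesics through any open subset of $T^1M_{bip}$ generate a dense subgroup of $\R$. This uses a construction of strongly irreducible Schottky groups and three results of Benoist \cite{Be97,Be00,BeII}: the density of attracting/repelling pairs, the semi-simplicity of the Zariski closure, and the density of the group generated by Jordan projections. Its geometric part uses the smoothness of the endpoints of biproximal axes, Crampon's lemma on the distance between geodesics, and a description of strong stable manifolds. Blayac--Zhu \cite{BZ} also go through the local length spectrum to treat non-elementary rank-one groups. Benoist's theorem on Jordan projections now has other proofs, see \cite[Ch.\,7]{BQ} and the recent work of Oh--Sarkar \cite{OS}, but substituting one of them leaves the other steps in place.

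We use none of these ingredients. We write a unit tangent vector as a pair of vectors in the boundary of the cone over $\Omega$, so that the flow just rescales one of them. We fix a \emph{single} biproximal element $g$, and obtain all the orbit segments needed for mixing from the elements $g^n\gamma g^n$. Their durations are governed by a product $F(\gamma)$ of two matrix coefficients, and we check directly that the values of $F$ are dense in $[0,\infty)$. The second statement follows from a boundedness property of linear maps preserving a cone. Our only input from the theory of algebraic groups is the existence of the Zariski identity component (Fact~\ref{component}).

Several of the ideas are borrowed. That mixing comes from non-arithmeticity is classical, see Dal'bo \cite{Dal}. Our coordinates are a linear form of the Hopf parametrisation. Lemma~\ref{minimal} is due to Benoist \cite[Lem.\,3.6]{Be97}, and the proof of Lemma~\ref{biprox} is an argument of Tits \cite[\S3]{Tits}. The limit \eqref{product} is a variant of the cross-ratio asymptotics of \cite[Ch.\,7]{BQ} and \cite{GQX}. The idea of playing discreteness against a linear recurrence satisfied by the powers of a proximal matrix is not new either: compare the treatment of dominant eigenvalues by Guivarc'h--Urban \cite[\S4]{GU}. All these steps are proved below in the form we need.

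\paragraph{Organisation of the paper} Section~\ref{reminders} sets up the coordinates and produces the element $g$. Section~\ref{nonarith} studies the function $F$. Theorem~\ref{main} is proved in Section~\ref{proof}.

\section{Reminders and basic facts}\label{reminders}

From now on $\Omega$ and $\Gamma$ are as in Theorem~\ref{main}. Since $T^1M_{bip}\neq\emptyset$, we have $\dim V\geq2$, and $\Gamma$ contains a proximal element. We fix a norm on $V$.

\subsection{The geodesic flow in the cone}

Let $C$ be one of the two components of the preimage of $\Omega$ in $V\smallsetminus\{0\}$. It is an open convex cone, and $\overline C\cap-\overline C=\{0\}$. Let $G\subset\GL(V)$ be the group of \emph{all} lifts of elements of $\Gamma$ that preserve $C$. It surjects onto $\Gamma$ and contains the positive homotheties. Set
\[E=\{(x,y)\in\partial C\times\partial C: x+y\in C\}.\]
A pair $(x,y)\in E$ determines the unit tangent vector based at $[x+y]$ with backward endpoint $[x]$ and forward endpoint $[y]$. This gives an equivariant homeomorphism $E/\R_{>0}\simeq T^1\Omega$, and hence $E/G\simeq T^1M$, where $G$ acts diagonally. For $t\geq0$, the Hilbert distance from $[x+y]$ to $[x+e^{2t}y]$ is half the logarithm of the cross-ratio of $0,1,e^{2t},\infty$, namely $t$. So the geodesic flow lifts to $E$ as
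\begin{equation}\label{flow}
\phi_t(x,y)=(x,e^{2t}y).
\end{equation}
The set $L=\{x\in\partial C\smallsetminus\{0\}:[x]\in\Lambda_\Gamma\}$ is $G$-invariant and closed in $V\smallsetminus\{0\}$. The preimage of $T^1M_{bip}$ in $E$ is
\[E_{bip}=\{(x,y)\in L\times L:x+y\in C\},\]
which is an open subset of $L\times L$.

\begin{obs}\label{positive}
If $u\in\End(V)$ is non-zero and $u(C)\subset\overline C$, then $uz\neq0$ for every $z\in C$.
\end{obs}

\begin{proof}
If $uz=0$, then $\pm uw=u(z\pm w)\in\overline C$ for all small $w\in V$, which forces $u=0$.
\end{proof}

\subsection{Consequences of irreducibility}

\begin{lemma}\label{minimal}
The closure of any $\Gamma$-orbit in $\PR(V)$ contains $\Lambda_\Gamma$. In particular $\Lambda_\Gamma\subset\partial\Omega$, and every $G$-orbit in $L$ is dense in $L$.
\end{lemma}

\begin{proof}
Take $\xi\in\PR(V)$ and a proximal element $h\in\Gamma$. By irreducibility, some $\gamma\in\Gamma$ moves $\xi$ off the $h$-invariant hyperplane complementary to the attracting fixed point of $h$. Then $h^n\gamma\xi$ converges to that fixed point. The last assertions follow by taking $\xi\in\partial\Omega$, and by recalling that $\R_{>0}\subset G$.
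\end{proof}

In the next statement, $G_0$ is the intersection of $G$ with the identity component of its Zariski closure.

\begin{fait}[see {\cite[\S I.1.2]{Borel}}]\label{component}
Any subgroup $G\subset\GL(V)$ has a finite-index subgroup $G_0$ in which any two non-empty Zariski-open subsets intersect.
\end{fait}

\begin{lemma}\label{generic}
For any finite set $S\subset\End(V)\smallsetminus\{0\}$, there is $\gamma\in G$ such that $u\gamma v\neq0$ and $u\gamma^{-1}v\neq0$ for all $u,v\in S$.
\end{lemma}

\begin{proof}
A $G_0$-invariant subspace has finitely many images under $G$, so it is $\{0\}$ or $V$ by strong irreducibility. Hence $G_0$ cannot keep the image of $v$ inside the kernel of $u$. Each of our finitely many conditions therefore defines a non-empty Zariski-open subset of $G_0$, and Fact~\ref{component} applies.
\end{proof}

\subsection{A biproximal element}

\begin{lemma}\label{biprox}
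There exists $g\in G$ which is \emph{biproximal}, meaning that $g$ and $g^{-1}$ are proximal.
\end{lemma}

\begin{proof}
Let $h\in G$ be proximal. Along a subsequence, $h^n/\|h^n\|$ tends to a rank-one map $u$, and $h^{-n}/\|h^{-n}\|$ tends to some $v\neq0$. By Lemma~\ref{generic}, there is $a\in G$ such that $r=uav$ and $r'=ua^{-1}v$ are non-zero, hence of rank one. By the same lemma, there is $b\in G$ such that $rbr\neq0$ and $r'b^{-1}r'\neq0$. The maps $rb$ and $b^{-1}r'$ have rank one and non-zero square, so they are proximal. Along our subsequence, they are limits of positive multiples of
\[g_n=h^nah^{-n}b\qquad\text{and}\qquad g_n^{-1}=b^{-1}h^na^{-1}h^{-n}\]
respectively. Proximality is an open condition in $\End(V)$, so some $g_n$ is biproximal.
\end{proof}

We fix such an element $g$. After replacing it by a positive multiple of $g^2$, we may assume that $g$ and $g^{-1}$ have the same positive dominant eigenvalue $e^\ell$. Here $\ell>0$, because $\dim V\geq2$. Then $e^{-n\ell}g^{\pm n}$ converges to the spectral projector $\pi^\pm$ of $g$ for the eigenvalue $e^{\pm\ell}$. This projector has rank one and sends $C$ into $\overline C$. By Lemma~\ref{minimal} and Observation~\ref{positive}, we can write
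\begin{equation}\label{projectors}
\lim_{n\to\infty}e^{-n\ell}g^{\pm n}z=\pi^\pm z=f^\pm(z)\,x^\pm\qquad(z\in V),
\end{equation}
where $x^\pm\in L$ and the linear forms $f^\pm$ are positive on $C$. Note that
\[f^\pm(x^\pm)=1,\qquad f^\pm(x^\mp)=0,\qquad g^{\pm1}x^\pm=e^\ell x^\pm,\qquad f^\pm\circ g^{\pm1}=e^\ell f^\pm.\]

\section{Non-arithmeticity}\label{nonarith}

For $\gamma\in G$, set
\[F(\gamma)=f^+(\gamma x^+)\,f^-(\gamma^{-1}x^-).\]
Both factors are non-negative. The following proposition replaces the non-arithmeticity of the local length spectrum.

\begin{prop}\label{dense}
The set $F(G)$ is dense in $[0,\infty)$.
\end{prop}

\begin{proof}
Let $D$ be the closure of $F(G)\smallsetminus\{0\}$ in the multiplicative group $\R_{>0}$. We show that $D$ is a subgroup, and then that it is not discrete. Since proper closed subgroups of $\R_{>0}$ are discrete, this gives $D=\R_{>0}$.

For $n\in\Z$ we have $F(g^n)=e^{2n\ell}$, so $e^{2\ell\Z}\subset D$. More generally $F(\gamma g^n)=e^{2n\ell}F(\gamma)$, so $D$ is invariant under multiplication by $e^{2\ell\Z}$. For $\gamma,\gamma'\in G$, \eqref{projectors} gives
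\begin{equation}\label{product}
e^{-2n\ell}F(\gamma g^n\gamma')=f^+\big(\gamma\,e^{-n\ell}g^n\,\gamma'x^+\big)\,f^-\big(\gamma'^{-1}e^{-n\ell}g^{-n}\,\gamma^{-1}x^-\big)\underset{n\to\infty}{\longrightarrow}F(\gamma)F(\gamma').
\end{equation}
Hence $D$ is stable under products. If $a\in D$, then by compactness of the circle $\R_{>0}/e^{2\ell\Z}$ there are integers $m_j\geq1$ and $n_j$ with $a^{m_j}e^{2n_j\ell}\to1$. Thus $a^{-1}=\lim_j a^{m_j-1}e^{2n_j\ell}$ lies in $D$, and $D$ is a subgroup.

Lemma~\ref{generic}, applied to $\{\pi^+,\pi^-\}$, provides $k\in G$ such that the eight numbers $f^\pm(k^{\pm1}x^\pm)$, with independent signs, are all positive. Consider the two-sided sequence
\[c_n=e^{-2n\ell}F(kg^nk)\in D\cup\{0\}\qquad(n\in\Z).\]
As $n\to+\infty$, we have $c_n\to F(k)^2>0$ by \eqref{product}, while \eqref{projectors} gives
\[e^{-4n\ell}c_{-n}=e^{-2n\ell}F(kg^{-n}k)\longrightarrow f^+(kx^-)\,f^-(kx^+)\,f^-(k^{-1}x^+)\,f^+(k^{-1}x^-)>0.\]
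In particular $c_{-n}\to\infty$.

Suppose that $D$ is discrete. Then $c_n$ is constant for $n\geq N$, for some $N$. Now $c_n=\psi(T^nw)$, where
\[T=e^{-2\ell}\,g\otimes g^{-1}\in\GL(V\otimes V),\qquad w=kx^+\otimes k^{-1}x^-,\qquad\psi=(f^+\circ k)\otimes(f^-\circ k^{-1}).\]
So the linear form $\psi\circ T-\psi$ vanishes on the span $W$ of $\{T^nw:n\geq N\}$. We have $TW\subset W$, hence $TW=W$ by dimension, and so $W$ contains $T^nw$ for every $n\in\Z$. Therefore $c_{n+1}=c_n$ for every $n\in\Z$, which contradicts $c_{-n}\to\infty$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proof}

\subsection{Topological mixing}

Let $U,U'\subset E_{bip}$ be the preimages of two non-empty open subsets of $T^1M_{bip}$. They are $G$-invariant and open in $L\times L$. Suppose for a contradiction that $\phi_{t_j}U\cap U'=\emptyset$ along a sequence $t_j\to\infty$. Passing to a subsequence, we may write $t_j=2n_j\ell+s_j$, where the integers $n_j$ tend to infinity and $s_j$ tends to some $s\in[0,2\ell]$.

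The orbits $Gx^+$ and $Gx^-$ are dense in $L$ by Lemma~\ref{minimal}. By $G$-invariance, there are therefore $p,q\in L$ with
\[(q,x^+)\in U\qquad\text{and}\qquad(x^-,p)\in U'.\]
Since $x^-+p$ and $q+x^+$ lie in $C$, we have $f^+(p)=f^+(x^-+p)>0$ and $f^-(q)=f^-(q+x^+)>0$. By Proposition~\ref{dense}, we can choose $\gamma\in G$ so that the numbers
\[\alpha=f^+(\gamma x^+)f^+(p)\qquad\text{and}\qquad\beta=f^-(\gamma^{-1}x^-)f^-(q)\]
have product $\alpha\beta=F(\gamma)f^+(p)f^-(q)$ as close to $e^{2s}$ as we wish. We do this so that $\alpha,\beta>0$ and $(q,e^{-2s}\alpha\beta x^+)\in U$.

Set $\delta_j=g^{n_j}\gamma g^{n_j}$. By \eqref{projectors},
\[p_j:=e^{-2n_j\ell}\delta_jp\longrightarrow\pi^+\gamma\pi^+p=\alpha x^+,\qquad q_j:=e^{-2n_j\ell}\delta_j^{-1}q\longrightarrow\pi^-\gamma^{-1}\pi^-q=\beta x^-.\]
The vectors $p_j$ and $q_j$ lie in $L$. Hence, for $j$ large,
\[v_j:=(q,\,e^{-2s_j}\beta p_j)\in U\qquad\text{and}\qquad v_j':=(\beta^{-1}q_j,\,p)\in U'.\]
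But by \eqref{flow},
\[\phi_{t_j}v_j=(q,\,\beta e^{2n_j\ell}\delta_jp)=\big(\beta e^{2n_j\ell}\delta_j\big)\cdot v_j',\]
and this belongs to $U'$ because $\beta e^{2n_j\ell}\delta_j\in G$. This contradiction proves the first statement.\qed

\subsection{Maximality}

Let $A$ be as in the second statement, and let $\widetilde A\subset E$ be its preimage. Fix $(p,q)\in E_{bip}\subset\widetilde A$. Given $(x,y)\in\widetilde A$, we must show that $x,y\in L$.

The quotient map $\widetilde A\to A=\widetilde A/G$ is open, so we can apply transitivity to the images of smaller and smaller neighbourhoods of $(x,y)$ and $(p,q)$. We obtain $(x_n,y_n)\to(x,y)$, $(p_n,q_n)\to(p,q)$ and $t_n>0$ such that $\phi_{t_n}(x_n,y_n)$ is in the $G$-orbit of $(p_n,q_n)$. As $G$ contains the positive homotheties, there is $\gamma_n\in G$ with
\begin{equation}\label{return}
\gamma_n(p_n,q_n)=(e^{-2t_n}x_n,\,y_n).
\end{equation}
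In particular the vectors $\gamma_n(p_n+q_n)$ are bounded. If $\|\gamma_n\|\to\infty$ along a subsequence, then a limit point of $\gamma_n/\|\gamma_n\|$ along it would be a non-zero map sending $C$ into $\overline C$ and vanishing at $p+q\in C$. Observation~\ref{positive} rules this out. So $(\gamma_n)_n$ is bounded in $\End(V)$, and
\[\gamma_nq=y_n+\gamma_n(q-q_n)\longrightarrow y.\]
Since $q\in L$ and $y\neq0$, this shows that $y\in L$.

Applying transitivity to the same neighbourhoods in the opposite order, we obtain new sequences satisfying $\gamma_n(p_n,q_n)=(x_n,e^{-2t_n}y_n)$ in place of \eqref{return}. Again $(\gamma_n)_n$ is bounded, so $\gamma_np\to x$ and $x\in L$. Thus $\widetilde A=E_{bip}$, that is, $A=T^1M_{bip}$.\qed

\end{document}
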